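\documentclass[runningheads,11pt]{llncs}
\usepackage{fullpage,amsmath}

\newcommand{\sa}{\mathsf{sa}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\bwt}{\mathsf{bwt}}
\newcommand{\bits}{\mathsf{gt}}
\newcommand{\cnt}{\mathsf{cnt}}

\begin{document}

\title{Lightweight BWT Construction in External Memory\\ without Merging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of Ferragina, Gagie and
Manzini: with $M$ words of internal memory, the BWT of a text of length $n$
over a constant alphabet can be computed with $O(n/M)$ sequential passes, $n$
bits of disk working space and $O(n^2/M)$ CPU time. We evaluate the table of
all suffix comparisons one strip at a time, keeping a single row on disk. Each
character is then written directly to its final position in the output.

The proof uses only counting, prefix sums and an ordinary internal-memory
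suffix sorter. It needs no partial transforms, no merging, no string matching
and no succinct data structures.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Burrows-Wheeler transform (BWT)~\cite{BW94} underlies many compressors and
compressed full-text indexes. Over a constant alphabet it occupies $O(n)$
bits, whereas the suffix array from which it is usually derived occupies
$\Theta(n\log n)$. For texts that must be kept on disk, one would like a
construction that avoids this larger intermediate file and that reads and
writes its data sequentially.

We work in the I/O model, with an internal memory of $M$ words of
$\Theta(\log n)$ bits and $O(1)$ disks whose pages hold $B$ words. A
\emph{pass} is a sequential scan, in either direction, that may overwrite what
it has just read. The \emph{working space} is the disk space not occupied by
the input or the output. As usual, the memory holds a sufficiently large
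constant number of pages. We assume $M\le n$ and $B\log n=O(n)$, so that the
bounds need no rounding.

In this model Ferragina, Gagie and Manzini~\cite[Theorem~1]{FGM} showed that
the BWT can be built with $O(n/M)$ passes over $\Theta(n)$ bits, $n$ bits of
working space, $O(n^2/(MB\log n))$ I/Os and $O(n^2/M)$ CPU time. Their
algorithm is incremental. It maintains the BWT of a suffix of the text, and
repeatedly merges into it the BWT of the preceding block. An auxiliary bit
array compares the suffixes already processed with the longest of them.

Our contribution is a simpler proof of this theorem, with all of its bounds
(Theorem~\ref{teo:main}) and its single-disk version. We give up the
incremental scheme and compare the suffixes of each block with \emph{all} the
suffixes of the text, including those not yet processed. This removes two
stages of the construction. First, the ranks we obtain are final, so there is
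nothing to merge. Second, the scan for one block produces the very bits needed
to sort the next block, so no string-matching routine has to prepare the sort.
The scan itself is a one-line recurrence over a table of prefix sums, with no
case analysis and no BWT of the block. The same algorithm also outputs the
suffix array, the $\Psi$ array and the sampled inverse suffix array
(Theorem~\ref{teo:other}). The price is a constant factor, since every round
scans the whole text rather than half of it on average. We make no claim about
speed in practice.

\bigbreak\noindent{\bf Related results.} Sorting one block of suffixes in
memory and counting the other suffixes that fall between them goes back to
Gonnet, Baeza-Yates and Snider~\cite{GBS92}; see also~\cite{CF02}. Doing this
count by backward search~\cite{FM05}, helped by one comparison bit per suffix,
is the idea of~\cite{FGM}. We keep both ideas, and our
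Lemma~\ref{lem:scan} is a form of that backward search. The proof
in~\cite{FGM} also relies on a string-matching lemma from~\cite{Kar07}, a
modification of the suffix sorter of~\cite{KSB06}, rank queries on a block BWT
containing a dummy character, and a merging step.

The closest later work, and the simplest version of the method known to us, is
the {\sf SAscan} algorithm of K\"arkk\"ainen and Kempa~\cite{KK14}. They
relabel the block using comparison bits, so that an unmodified suffix sorter
can be applied to it. Our Lemma~\ref{lem:sort} is essentially their
relabelling. They compute the bits for it by a separate \emph{string range
matching} procedure (see~\cite{KKP14}), and they retain the block BWTs and a
merging phase. Tischler~\cite{Tis16} sorts the blocks independently by analyzing
periodicities, and merges them along a balanced tree. The trade-offs
of~\cite{CGKL15,KI26} are also incremental, and they assume random access to
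the partial BWT. For other approaches see the survey~\cite{survey}.

\section{Notation}\label{sec:notation}

The text $T[1,n]$ is over an ordered alphabet $\Sigma$ of constant size and is
stored in $O(1)$ bits per character. Its last character is unique and is the
smallest. We write $S_k=T[k,n]$, and $S_{n+1}$ for the empty string. Strings
are ordered lexicographically, written $\prec$ and $\preceq$. Pairs are ordered
by their first component, with ties broken by the second.

Let $\pos[j]$ be the rank of $S_j$ among $S_1,\ldots,S_n$. The suffix array
$\sa$ is the inverse of the permutation $\pos$, and the BWT is given by
\[
\bwt[\pos[j]]=T[j-1]\quad(1<j\le n),\qquad \bwt[\pos[1]]=T[n].
\]

We use one result without proof: \emph{the suffix array of a string of length
$\ell$ over a constant alphabet can be computed in internal memory in
$O(\ell)$ time and $O(\ell)$ words}~\cite{KSB06}. Some such ingredient is
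unavoidable, since for $M=n$ the theorem itself asserts a linear-time
construction of the BWT.

\section{Lightweight BWT Construction by Strips}\label{sec:bwt}

Imagine the $n\times n$ table whose entry $(i,k)$ is $1$ if $S_i\preceq S_k$
and $0$ otherwise. Row $i$ contains exactly $\pos[i]-1$ zeros, and it is
determined by row $i+1$ and the text, because
\begin{equation}\label{eq:lex}
S_i\preceq S_k \iff
T[i]<T[k]\ \text{ or }\ \bigl(T[i]=T[k]\text{ and }S_{i+1}\preceq S_{k+1}\bigr).
\end{equation}
We sweep this table from the bottom up in strips of $m+1$ rows, where
$m=\Theta(M)$. Consecutive strips share one row, and that row is the only
auxiliary data on disk.

More precisely, a \emph{round} handles the rows in $[a,b]$, where
$a=\max(1,b-m)$. The first round has $b=n$. After each round we set
$b\leftarrow a$, and we stop when $b=1$. At the start of a round the disk holds
a bit array $\bits[1,n]$ such that
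\begin{equation}\label{eq:inv}
\bits[k]=1 \iff S_b\preceq S_k \qquad (1\le k\le n).
\end{equation}
Since $S_n$ is the smallest suffix, we initialize $\bits$ with ones. We also
fill the output array $\bwt[1,n]$ with copies of $T[n]$.

We never write a strip down. Instead we represent its $k$-th column by its sum
\[
r(k)=\bigl|\{\,i\in[a,b] : S_i\preceq S_k\,\}\bigr| \qquad (1\le k\le n+1),
\]
so that $0\le r(k)\le m+1$ and $r(n+1)=0$. The sums determine the strip:
\begin{equation}\label{eq:sum}
S_i\preceq S_k \iff r(i)\le r(k) \qquad (a\le i\le b,\ 1\le k\le n+1).
\end{equation}
Indeed, if $S_i\preceq S_k$ then $r(k)$ counts every index that $r(i)$ counts.
If $S_k\prec S_i$ then $r(i)$ counts every index that $r(k)$ counts, and also
the index $i$.

\begin{figure}[t]
\hrule\vspace{2mm}\small
The round for $[a,b]$ starts with $T$, $\bwt$ and an array $\bits$
satisfying~\eqref{eq:inv} on disk.
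\begin{enumerate}
\item\label{step:sort} Load $T[a,b]$ and $\bits[a,b]$. Compute
$r(a),\ldots,r(b)$ by sorting the suffixes of the string $Y$ of
Lemma~\ref{lem:sort}.

\item\label{step:table} For all $c\in\Sigma$ and $0\le x\le m+1$, compute in
internal memory
\[
F[c,x]=\bigl|\{\,i\in[a,b-1] : (T[i],r(i+1))\le(c,x)\,\}\bigr|.
\]

\item\label{step:scan} Set $x$ and the counters $\cnt[0,m+1]$ to zero. Scan
$T$ and $\bits$, executing for $k=n,n-1,\ldots,1$:
\[
x\leftarrow F[T[k],x]+\bits[k];\qquad
\cnt[x]\leftarrow\cnt[x]+1;\qquad
\bits[k]\leftarrow\begin{cases}1&\text{if }r(a)\le x,\\
0&\text{otherwise.}\end{cases}
\]

\item\label{step:write} For $j\in[a+1,b]$, in increasing order of $r(j)$,
write $T[j-1]$ to cell $1+\sum_{y<r(j)}\cnt[y]$ of $\bwt$.
\end{enumerate}
\hrule
\caption{One round of the algorithm. The first and last rounds need no special
treatment.}\label{fig:round}
\end{figure}

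Figure~\ref{fig:round} shows a complete round. Step~\ref{step:sort} computes
$r(a),\ldots,r(b)$, which are the ranks of $S_a,\ldots,S_b$ among themselves.
These suffixes may extend far beyond position $b$, but the bits in
$\bits[a,b]$ let us cut them off there.

\begin{lemma}\label{lem:sort}
Let $Y[i]=(T[i],\bits[i])$ for $a\le i<b$, and let $Y[b]=(T[b],\frac12)$. Then,
for $i,j\in[a,b]$, we have $Y[i,b]\prec Y[j,b]$ if and only if $S_i\prec S_j$.
\end{lemma}

\begin{proof}
By~\eqref{eq:inv}, the second component of $Y[p]$ is $0$, $\frac12$ or $1$
according to whether $S_p$ is smaller than, equal to or greater than $S_b$.
Both components are thus nondecreasing functions of $S_p$, so $Y[p]<Y[q]$
implies $S_p\prec S_q$.

Suppose $Y[i,b]\prec Y[j,b]$. The letter $Y[b]$ occurs only once in $Y$, so the
first string is not a prefix of the second. Hence, for some $d\ge0$, they agree
on their first $d$ letters and $Y[i+d]<Y[j+d]$. Then $S_i$ and $S_j$ agree on
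their first $d$ characters and $S_{i+d}\prec S_{j+d}$, which gives
$S_i\prec S_j$. The converse follows because both orders are total.\qed
\end{proof}

The string $Y$ has at most $m+1$ letters from a constant alphabet, so its
suffixes can be sorted in $O(m)$ time and words. Step~\ref{step:table} has the
same cost. Starting from a table of $|\Sigma|(m+2)$ zeros, we add $1$ to cell
$(T[i],r(i+1))$ for each $i\in[a,b-1]$, and we take prefix sums in the order
of the pairs. This table gives each column sum from the one on its right.

\begin{lemma}\label{lem:scan}
For $1\le k\le n$ we have $r(k)=F[T[k],r(k+1)]+\bits[k]$.
\end{lemma}

\begin{proof}
By~\eqref{eq:inv}, the index $b$ contributes $\bits[k]$ to $r(k)$. For
$i\in[a,b-1]$ the index $i+1$ lies in $[a,b]$, so \eqref{eq:lex}
and~\eqref{eq:sum} give
\[
S_i\preceq S_k \iff (T[i],r(i+1))\le(T[k],r(k+1)).
\]
These indices therefore contribute $F[T[k],r(k+1)]$.\qed
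\end{proof}

Putting the steps together, we obtain the theorem of~\cite{FGM}.

\begin{theorem}\label{teo:main}
The BWT of $T[1,n]$ can be computed with $n$ bits of disk working space and
$O(n/M)$ passes, each over $\Theta(n)$ bits. This takes $O(n^2/(MB\log n))$
I/Os and $O(n^2/M)$ CPU time.
\end{theorem}

\begin{proof}
Suppose \eqref{eq:inv} holds at the start of a round. Step~\ref{step:scan}
begins with $x=0=r(n+1)$ and reads each $\bits[k]$ before overwriting it. By
Lemma~\ref{lem:scan}, it sets $x=r(k)$ at position $k$. By~\eqref{eq:sum}, the
new $\bits[k]$ is $1$ exactly when $S_a\preceq S_k$, which is~\eqref{eq:inv}
for the next round.

After the scan, $\cnt[y]$ is the number of $k\in[1,n]$ with $r(k)=y$.
Using~\eqref{eq:sum} again, for $j\in[a,b]$ we get
\begin{equation}\label{eq:pos}
\pos[j]=1+\bigl|\{\,k\in[1,n] : S_k\prec S_j\,\}\bigr|
       =1+\sum_{y<r(j)}\cnt[y].
\end{equation}
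Thus Step~\ref{step:write} writes $T[j-1]$ to $\bwt[\pos[j]]$. It visits these
cells from left to right, so it needs one pass and a running sum. The
intervals $[a+1,b]$ partition $[2,n]$, so every cell other than
$\bwt[\pos[1]]$ is written in exactly one round. That cell keeps its correct
initial value $T[n]$.

A round uses $O(m)$ words and $O(1)$ page buffers, which fit in memory for a
suitable $m=\Theta(M)$. The working space consists of the $n$ bits of $\bits$.
After an initializing pass there are $\lceil(n-1)/m\rceil=O(n/M)$ rounds. Each
takes $O(n)$ time and makes three passes, in Steps~\ref{step:sort},
\ref{step:scan} and~\ref{step:write}. A pass covers $\Theta(n)$ bits and so
costs $O(n/(B\log n))$ I/Os.\qed
\end{proof}

\medbreak\noindent{\bf An example.} Let $T=\texttt{banana\$}$ and $m=3$. The
second round has $[a,b]=[1,4]$ and starts with $\bits=1111100$. Sorting the
suffixes of $Y=(\texttt{b},1)(\texttt{a},1)(\texttt{n},1)(\texttt{a},\frac12)$
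gives $r(1),\ldots,r(4)=3,2,4,1$, so $F$ counts the pairs $(\texttt{b},2)$,
$(\texttt{a},4)$ and $(\texttt{n},1)$. The scan finds
$r(7),\ldots,r(1)=0,0,3,1,4,2,3$, whence $\cnt[0,4]=2,1,1,2,1$ and
$\pos[1,4]=5,4,7,3$. The round writes \texttt{n}, \texttt{b}, \texttt{a} to
cells $3,4,7$, completing $\bwt=\texttt{annb\$aa}$.

\medbreak\noindent{\bf Using a single disk.} The only arrays scanned at the
same time are $T$ and $\bits$, and they are accessed at equal indices. As
in~\cite{FGM}, one disk suffices if we interleave them. Place the $n$ bits of
working space right after $T$. One left-to-right pass can insert a bit after
each of the first $m$ characters that still lack one. This moves data by at
most $m$ bits in the direction of the scan, so a queue of $O(m)$ bits in memory
is enough. After $\lceil n/m\rceil$ such passes the file consists of the pairs
$(T[k],\bits[k])$, and we run the algorithm unchanged. At the end, as many
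right-to-left passes undo the insertions and restore $T$. All the bounds of
Theorem~\ref{teo:main} are preserved.

\section{Other Lightweight Constructions}\label{sec:other}

The algorithm never uses the contents of its output array, and
by~\eqref{eq:pos} each round knows $\pos[a,b]$. We can therefore build other
components of a full-text index by changing only what Step~\ref{step:write}
writes, always in increasing order of address.

\medbreak\noindent{\bf The suffix array.} For $j\in[a,b]$ we write $j$ to
$\sa[\pos[j]]$.

\medbreak\noindent{\bf The $\Psi$ array.} This array is defined by
$\Psi[\pos[j]]=\pos[j+1]$ for $j<n$, and $\Psi[1]=\pos[1]$. Each round writes
the entries with $j\in[a,b-1]$, and the last round also writes $\Psi[1]$.

\medbreak\noindent{\bf The sample $\pos_d$.} This is the array
$\pos[d],\pos[2d],\ldots$, which takes $O(n)$ bits when $d=\Omega(\log n)$.
For each multiple $j$ of $d$ in $[a,b]$ we write $\pos[j]$ to cell $j/d$.

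\medbreak In each case the analysis changes only through the size of the
output, and we have the following result.

\begin{theorem}\label{teo:other}
Each of $\sa$, $\Psi$ and $\pos_d$, for $d=\Omega(\log n)$, can be computed
with $n$ bits of disk working space, $O(n/M)$ passes and $O(n^2/M)$ CPU time.
The number of I/Os is $O(n^2/(MB))$ for the uncompressed arrays $\sa$ and
$\Psi$, and $O(n^2/(MB\log n))$ for $\pos_d$.\qed
\end{theorem}

For $\sa$ and $\pos_d$ these are the bounds of~\cite{FGM}. For the uncompressed
$\Psi$ array the CPU time given there has an extra factor $\log M$, spent on
revising old entries after each block. Here no entry is ever revised.

\end{document}
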